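\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\crl}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Martingale Type, Heavy Chains and Balanced Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kazaniecki and M\"uller characterized, by means of a Carleson constant, the purely atomic filtrations for which the upper $\ell^p$ estimate
\[
\|f\|_{L^p(\Omega,X)}^p\leq C^p\Big(\|\EE(f|\FF_0)\|_{L^p(\Omega,X)}^p+\sum_{n=1}^\infty\|\EE(f|\FF_n)-\EE(f|\FF_{n-1})\|_{L^p(\Omega,X)}^p\Big)
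\]
forces a Banach space $X$ to have martingale type $p$. We give a short, self-contained proof of both halves of their theorem. For an infinite Carleson constant we recover their bound on the Haar type constant. For a finite one we obtain a smaller constant $C$.
\end{abstract}

\section{Introduction}

Throughout, a filtered probability space $(\Omega,\FF,(\FF_n),\Pp)$ carries an increasing sequence $(\FF_n)_{n\geq0}$ of purely atomic $\sigma$-algebras which together generate $\FF$. Fix $1<p\leq2$. For a Banach space $X$ we write $\|\cdot\|_p$ for the norm of the Bochner space $L^p(\Omega,X)$, and we put
\[
\EE_nf=\EE(f|\FF_n),\qquad \Delta_0f=\EE_0f,\qquad \Delta_nf=\EE_nf-\EE_{n-1}f\quad(n\geq1).
\]
Our subject is the upper $\ell^p$ estimate
\begin{equation}\label{type}
\|f\|_p\leq T\Big(\sum_{n=0}^\infty\|\Delta_nf\|_p^p\Big)^{1/p},\qquad f\in L^p(\Omega,X).
\end{equation}
For scalar functions it follows from Burkholder's square function inequality. For vector valued functions it may fail. The space $X$ has \emph{martingale type $p$} if \eqref{type} holds, with one constant, on all filtered probability spaces.

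The dyadic case has its own name \cite{PW}. Let $h_I$ be the $L^\infty$-normalized Haar function of a dyadic interval $I\subseteq[0,1)$. The space $X$ has \emph{Haar type $p$} if there is $C<\infty$ such that
\[
\Big\|\sum_Ix_Ih_I\Big\|_p^p\leq C^p\sum_I\|x_I\|^p|I|
\]
for all finitely supported families $(x_I)$ in $X$. The least such $C$ is denoted $HT_p(X)$. Written in terms of the Rademacher functions, the finite Haar sums are exactly the functions
\begin{equation}\label{WP}
F(\eps)=\sum_{k=0}^{N-1}\eps_{k+1}\,v_k(\eps_1,\dots,\eps_k),\qquad \eps\in\{-1,1\}^N,
\end{equation}
where $v_k:\{-1,1\}^k\to X$. If $\EE_\eps$ denotes the average over $\eps$, the Haar type inequality becomes
\begin{equation}\label{haar}
\EE_\eps\|F\|^p\leq C^p\,V(F),\qquad\text{where}\quad V(F)=\sum_{k=0}^{N-1}\EE_\eps\|v_k\|^p .
\end{equation}
By a theorem of Pisier \cite{Pisier75}, \cite[Theorem 10.22]{Pisier16}, \emph{every Banach space of Haar type $p$ has martingale type $p$}. We recall the short argument in Section~\ref{sec:closing}. Kazaniecki and M\"uller determined which filtrations can replace the dyadic one in this statement.

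\begin{theorem}[Kazaniecki--M\"uller \cite{KM}]\label{main}
Let $1<p\leq2$. Every filtered probability space has one of the following two properties.
\begin{enumerate}
\item[\rm(a)] There is $T<\infty$ such that \eqref{type} holds on this space for all Banach spaces $X$.
\item[\rm(b)] Every Banach space $X$ for which \eqref{type} holds on this space, with some $T<\infty$, has martingale type $p$.
\end{enumerate}
\end{theorem}

Which case occurs depends on whether the Carleson constant of a certain collection $\Ec$ of atoms is finite. The precise statements are the two main results of \cite{KM}. They appear below as Theorem~\ref{inf} in Section~\ref{sec:inf} and, with a smaller constant, as Theorem~\ref{fin} in Section~\ref{sec:fin}. Together with Pisier's theorem they give Theorem~\ref{main}. The contribution of this note is a simpler proof of each.

We now compare the arguments. For an infinite Carleson constant, the proof in \cite{KM} spends many generations of $\Ec$ on each level of an approximate Haar system. The errors are controlled by an iterated condensation lemma and a Gamlen--Gaudet construction subject to ten conditions. Our main observation is that \emph{one generation suffices, with no error}: every $B\in\Ec$ carries a function of mean zero, bounded by $1$, which equals $1$ or $-1$ on each set of the next generation. An average over signs then makes it unnecessary to know the joint distribution of these functions. For a finite Carleson constant, \cite{KM} uses the Carleson--Garnett disjointification, a second collection of sets, and the scalar case of \eqref{type}. We replace all of this by one summation by parts.

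Several ingredients come from earlier work. The collection $\Ec$ was used by M\"uller \cite{Mu87} to classify martingale $H^1$ spaces. The dichotomy for subsystems of the Haar system is due to Geiss and M\"uller \cite{GM}, and the labelling of generations by signs goes back to Gamlen and Gaudet \cite{GG}. From \cite{KM} we take the idea of using functions whose martingale differences live on a single chain of atoms, along with the estimate of their variation in Lemma~\ref{var}. In \cite{KM} that chain is produced by a greedy algorithm. Here it is fixed in advance as a heavy path in the sense of Sleator and Tarjan \cite{ST}, and the signs are chosen as in Kakeya's theorem on subsums of a series \cite{Ka}. The summation by parts is the one familiar from the Garsia--Neveu lemma, see \cite{Ga}. A recent theorem of Karagulyan, Khachatryan and Navoyan \cite{KKN} embeds martingales into filtrations whose mesh tends to zero. It does so by merging steps of the filtration, which changes the right hand side of \eqref{type}, and we do not use it.

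\section{Notation and a basic inequality}\label{sec:not}

Let $\AAA_n$ be the finite or countable family of atoms of $\FF_n$. After discarding a null set, each $\AAA_n$ is a partition of $\Omega$ into sets of positive measure, and $\AAA_{n+1}$ refines $\AAA_n$. The \emph{children} of $A\in\AAA_n$ are the members of $\AAA_{n+1}$ contained in $A$. We select one child $A^\diamond$ of largest measure and call it \emph{heavy}. The other children are \emph{light}. An atom that is not split at a given step is its own heavy child at that step.

Put $\Ec_0=\AAA_0$. For $n\geq1$ let $\Ec_n$ consist of the light children of the atoms in $\AAA_{n-1}$. A light child is strictly smaller than its parent, so no set belongs to two of the families $\Ec_n$. The collection $\Ec$ and its Carleson constant are
\[
\Ec=\bigcup_{n\geq0}\Ec_n,\qquad
\crl{\Ec}=\sup_{A\in\Ec}\frac1{\Pp(A)}\sum_{B\in\Ec,\ B\subseteq A}\Pp(B).
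\]
These are the definitions of \cite{KM}, where the $\AAA_n$ are finite and $\AAA_0=\{\Omega\}$.

The union of a family $\mathcal R$ of sets is denoted by $\mathcal R^*$. For an atom $A$ let $G_0(A)=\{A\}$, let $G_1(A)$ consist of the maximal members of $\Ec$ strictly contained in $A$, and let
\[
G_{k+1}(A)=\bigcup_{B\in G_k(A)}G_1(B).
\]
Each \emph{generation} $G_k(A)$ consists of disjoint sets, and $G_k(A)^*$ decreases with $k$. Every member of $\Ec$ contained in $A$ belongs to exactly one generation.

The \emph{heavy chain} of $B\in\Ec_m$ is the sequence of atoms $B^{(n)}\in\AAA_n$, $n\geq m$, given by
\[
B^{(m)}=B,\qquad B^{(n+1)}=(B^{(n)})^\diamond .
\]
Following the ancestors of an atom upwards, one sees that:
\begin{enumerate}
\item[(C1)] $G_1(B)$ consists of the light children of the atoms $B^{(n)}$, $n\geq m$;
\item[(C2)] each atom in $\AAA_n$ equals $B^{(n)}$ for exactly one $B\in\Ec_0\cup\dots\cup\Ec_n$.
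\end{enumerate}

Let $\lambda_n$ be the indicator function of $\Ec_n^*$. Both halves of the proof use the fact that the light children carry at least half of the mass of a martingale difference.

\begin{lemma}\label{half}
For $f\in L^1(\Omega,X)$ and $n\geq1$ we have
\[
\EE_{n-1}\|\Delta_nf\|\leq2\,\EE_{n-1}\big(\lambda_n\|\Delta_nf\|\big).
\]
\end{lemma}

\begin{proof}
Let $A\in\AAA_{n-1}$. The function $d=\Delta_nf$ is constant on $A^\diamond$ and has integral zero over $A$. Hence
\[
\int_{A^\diamond}\|d\|\,d\Pp=\Big\|\int_{A^\diamond}d\;d\Pp\Big\|=\Big\|\int_{A\setminus A^\diamond}d\;d\Pp\Big\|\leq\int_{A\setminus A^\diamond}\|d\|\,d\Pp .
\]
Add the right hand side to both sides, and note that $A\setminus A^\diamond=A\cap\Ec_n^*$.
\end{proof}

\section{An infinite Carleson constant forces Haar type}\label{sec:inf}

\begin{theorem}\label{inf}
Let $1<p\leq2$ and $\crl{\Ec}=\infty$. If a Banach space $X$ satisfies \eqref{type} with constant $T$, then $X$ has Haar type $p$ and
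\[
HT_p(X)\leq4^{\frac2p-1}\,T .
\]
\end{theorem}

We first attach a substitute $H_B$ for a Haar function to every $B\in\Ec$. This requires no assumption on $\crl{\Ec}$. Then we recall the condensation lemma, and finally we average over signs.

\subsection{The heavy chain balances the signs}

\begin{lemma}\label{signs}
For every $B\in\Ec$ there is a measurable function $H_B:\Omega\to[-1,1]$ which vanishes outside $B$, has mean zero, and on each set $C\in G_1(B)$ is identically $1$ or identically $-1$.
\end{lemma}

\begin{proof}
List $G_1(B)$ as $C_1,C_2,\dots$ in order of non-increasing measure. The list may be finite or empty. Put $R_i=B\setminus(C_1\cup\dots\cup C_i)$, so that $R_0=B$. We claim that
\begin{equation}\label{kakeya}
\Pp(C_i)\leq\Pp(R_i).
\end{equation}
Among $C_1,\dots,C_i$ pick a set $C_j\in\Ec_n$ with $n$ as large as possible. By (C1) its heavy sibling is $B^{(n)}$, and $B^{(n)}$ is disjoint from $C_1,\dots,C_i$. So $\Pp(R_i)\geq\Pp(B^{(n)})\geq\Pp(C_j)\geq\Pp(C_i)$, as claimed.

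Let $s_0=0$ and $s_i=s_{i-1}+\xi_i\Pp(C_i)$, where the sign $\xi_i\in\{-1,1\}$ is chosen with $\xi_is_{i-1}\leq0$. Then $|s_i|\leq\Pp(R_i)$ for all $i$. Indeed, by induction and \eqref{kakeya},
\[
|s_i|=\big|\,|s_{i-1}|-\Pp(C_i)\big|\leq\max\big\{\Pp(R_{i-1})-\Pp(C_i),\ \Pp(C_i)\big\}=\Pp(R_i).
\]
Thus $s=\sum_i\xi_i\Pp(C_i)$ and $R=\bigcap_iR_i$ satisfy $|s|\leq\Pp(R)$. Choose $c\in[-1,1]$ with $s+c\,\Pp(R)=0$ and put $H_B=\sum_i\xi_i\one_{C_i}+c\one_R$.
\end{proof}

\begin{lemma}\label{var}
For each $n\geq0$ the functions $\Delta_nH_B$, $B\in\Ec$, are disjointly supported. For each $B\in\Ec$,
\[
\sum_{n=0}^\infty\|\Delta_nH_B\|_p^p\leq4^{2-p}\,\Pp(B).
\]
\end{lemma}

\begin{proof}
Let $B\in\Ec_m$. Since $\EE_mH_B=0$, we have $\Delta_nH_B=0$ for $n\leq m$. Let $n>m$. An atom in $\AAA_{n-1}$ other than $B^{(n-1)}$ is disjoint from $B$ or lies in a member of $G_1(B)$, so $H_B$ is constant on it. Therefore $\Delta_nH_B$ vanishes outside $B^{(n-1)}$, and the first assertion follows from (C2).

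Since $|\Delta_nH_B|\leq2$, Lemma~\ref{half} gives
\[
\sum_n\|\Delta_nH_B\|_1\leq4\sum_{n>m}\Pp\big(B^{(n-1)}\setminus B^{(n)}\big)\leq4\,\Pp(B).
\]
By orthogonality, $\sum_n\|\Delta_nH_B\|_2^2\leq\|H_B\|_2^2\leq\Pp(B)$. H\"older's inequality now yields
\[
\sum_n\|\Delta_nH_B\|_p^p\leq\Big(\sum_n\|\Delta_nH_B\|_1\Big)^{2-p}\Big(\sum_n\|\Delta_nH_B\|_2^2\Big)^{p-1}\leq4^{2-p}\,\Pp(B).\qedhere
\]
\end{proof}

\subsection{Condensation and an average over signs}

We need the Carleson--Garnett condensation lemma only in its basic form, see \cite{CG} and \cite[Lemma 3.1.4]{Mu05}. We use the convention $N/\infty=0$.

\begin{lemma}\label{cond}
For every $N\geq1$,
\[
\theta:=\sup_{A\in\Ec}\frac{\Pp(G_N(A)^*)}{\Pp(A)}\geq1-\frac N{\crl{\Ec}}.
\]
\end{lemma}

\begin{proof}
We may assume $\theta<1$. Let $A\in\Ec$. By induction on $i$ we have $\Pp(G_{iN}(A)^*)\leq\theta^i\,\Pp(A)$, so
\[
\sum_{B\in\Ec,\ B\subseteq A}\Pp(B)=\sum_{k\geq0}\Pp(G_k(A)^*)\leq N\sum_{i\geq0}\Pp(G_{iN}(A)^*)\leq\frac{N\,\Pp(A)}{1-\theta}.
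\]
Hence $\crl{\Ec}\leq N/(1-\theta)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{inf}]
Fix $F$ as in \eqref{WP} and fix $A\in\Ec$. Each $B\in G_k(A)$ determines sets $A=B_0\supset B_1\supset\dots\supset B_k=B$ with $B_j\in G_j(A)$. For $1\leq j\leq k$ let $\sigma_j(B)\in\{-1,1\}$ be the value of $H_{B_{j-1}}$ on $B_j$. Given $\eps\in\{-1,1\}^N$, define
\[
x_B(\eps)=\eps_{k+1}\,v_k\big(\eps_1\sigma_1(B),\dots,\eps_k\sigma_k(B)\big),\qquad B\in G_k(A),\quad 0\leq k<N,
\]
and
\[
f_\eps=\sum_{k=0}^{N-1}\ \sum_{B\in G_k(A)}x_B(\eps)\,H_B .
\]
The sum converges in $L^p(\Omega,X)$, because the coefficients are bounded and each generation consists of disjoint sets. By \eqref{type} and Lemma~\ref{var},
\begin{equation}\label{upper}
\|f_\eps\|_p^p\leq T^p\sum_n\|\Delta_nf_\eps\|_p^p\leq4^{2-p}\,T^p\sum_{k=0}^{N-1}\ \sum_{B\in G_k(A)}\|x_B(\eps)\|^p\,\Pp(B).
\end{equation}
On a set $C\in G_N(A)$ only the $N$ sets $B\supset C$ contribute to $f_\eps$. The one in $G_k(A)$ has $\sigma_j(B)=\sigma_j(C)$ for $j\leq k$, and $H_B=\sigma_{k+1}(C)$ on $C$. Therefore
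\[
f_\eps=F\big(\eps_1\sigma_1(C),\dots,\eps_N\sigma_N(C)\big)\quad\text{on }C.
\]
Multiplying the coordinates of $\eps$ by fixed signs does not change its distribution. Thus $\EE_\eps\|f_\eps(\omega)\|^p=\EE_\eps\|F\|^p$ for $\omega\in G_N(A)^*$, and $\EE_\eps\|x_B\|^p=\EE_\eps\|v_k\|^p$ for $B\in G_k(A)$. Averaging \eqref{upper} over $\eps$ gives
\[
\Pp(G_N(A)^*)\;\EE_\eps\|F\|^p\leq4^{2-p}\,T^p\,\Pp(A)\,V(F).
\]
Divide by $\Pp(A)$ and take the supremum over $A\in\Ec$. By Lemma~\ref{cond},
\begin{equation}\label{quant}
\Big(1-\frac N{\crl{\Ec}}\Big)\,\EE_\eps\|F\|^p\leq4^{2-p}\,T^p\,V(F).
\end{equation}
Up to here the value of $\crl{\Ec}$ was arbitrary. For $\crl{\Ec}=\infty$, \eqref{quant} is \eqref{haar} with $C=4^{\frac2p-1}T$.
\end{proof}

\section{A finite Carleson constant gives upper $\ell^p$ estimates}\label{sec:fin}

\begin{theorem}\label{fin}
Let $1<p\leq2$ and $\crl{\Ec}<\infty$. Then every Banach space $X$ satisfies \eqref{type} with
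\[
T=p\big(1+2\crl{\Ec}^{1-\frac1p}\big).
\]
\end{theorem}

\begin{remark}
Since $\crl{\Ec}\geq1$, this constant is at most $6\crl{\Ec}^{1-1/p}$. The constant in \cite{KM} is at least
\[
\Big(1+\frac1{1-2^{-1/p}}\Big)\,2^{2-\frac1p}\,(4\crl{\Ec}+1)^{1-\frac1p},
\]
which exceeds $6\crl{\Ec}^{1-1/p}$.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{fin}]
We first put the Carleson condition in conditional form. For $A\in\AAA_k$,
\[
\sum_{n>k}\Pp(A\cap\Ec_n^*)=\sum_{C\in G_1(A)}\ \sum_{B\in\Ec,\ B\subseteq C}\Pp(B)\leq\crl{\Ec}\,\Pp(A).
\]
In other words,
\begin{equation}\label{carl}
\EE_k\Big(\sum_{n>k}\lambda_n\Big)\leq\crl{\Ec},\qquad k\geq0.
\end{equation}

Let $f\in L^p(\Omega,X)$. Consider the $\FF_n$-measurable scalar functions $a_n=\|\Delta_nf\|$ and $S_n=a_0+\dots+a_n$, with $S_{-1}=0$. Fix $N\geq1$ and put
\[
u=\|S_N\|_p,\qquad w=\Big(\sum_{n=0}^N\EE a_n^p\Big)^{1/p}.
\]
Then $w\leq u<\infty$. By the mean value theorem and the subadditivity of $t\mapsto t^{p-1}$,
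\[
S_n^p-S_{n-1}^p\leq p\,a_nS_n^{p-1}\leq p\,a_n^p+p\,a_nS_{n-1}^{p-1}.
\]
Sum over $0\leq n\leq N$ and integrate. Since $S_{n-1}$ is $\FF_{n-1}$-measurable, Lemma~\ref{half} and then H\"older's inequality give
\[
u^p\leq p\,w^p+2p\sum_{n=1}^N\EE\big(\lambda_na_nS_{n-1}^{p-1}\big)
\leq p\,w^p+2p\,w\Big(\sum_{n=1}^N\EE\big(\lambda_nS_{n-1}^p\big)\Big)^{1-\frac1p}.
\]
The increments $S_k^p-S_{k-1}^p$ are non-negative and $\FF_k$-measurable. Summation by parts and \eqref{carl} therefore yield
\[
\sum_{n=1}^N\EE\big(\lambda_nS_{n-1}^p\big)=\sum_{k=0}^{N-1}\EE\Big(\big(S_k^p-S_{k-1}^p\big)\sum_{n=k+1}^N\lambda_n\Big)\leq\crl{\Ec}\,u^p .
\]
Using also $w^p\leq w\,u^{p-1}$, we obtain $u^p\leq T\,w\,u^{p-1}$ with $T$ as in the statement. Hence
\[
\|\EE_Nf\|_p\leq u\leq T\,w .
\]
Finally let $N\to\infty$. Since the $\FF_n$ generate $\FF$, we have $\EE_Nf\to f$ in $L^p(\Omega,X)$, and \eqref{type} follows.
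\end{proof}

\section{Closing remarks on Pisier's theorem and on sharpness}\label{sec:closing}

\paragraph{From Haar type to martingale type:}
As in \cite{KM}, Pisier's theorem is the step from Theorem~\ref{inf} to Theorem~\ref{main}(b). For completeness we include a proof. It is a version of Pisier's renorming argument \cite{Pisier75} and is not new. Let $X$ have Haar type $p$, put $\kappa=2^{p-1}HT_p(X)^p$, and define
\[
U(x)=\sup_F\big\{\EE_\eps\|x+F\|^p-\kappa V(F)\big\},\qquad x\in X,
\]
where $F$ runs over the functions \eqref{WP} of all lengths $N$. The choice $F=0$ and the inequality \eqref{haar} show that
\[
\|x\|^p\leq U(x)\leq2^{p-1}\|x\|^p .
\]
As a supremum of convex functions, $U$ is convex. It is locally bounded and hence continuous. If $F_1$ and $F_{-1}$ are of the form \eqref{WP} and $y\in X$, then so is $F(\eps)=\eps_1y+F_{\eps_1}(\eps_2,\eps_3,\dots)$, and $V(F)=\|y\|^p+\frac12V(F_1)+\frac12V(F_{-1})$. Taking the supremum over $F_1$ and $F_{-1}$ gives
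\[
U(x+y)+U(x-y)\leq2U(x)+2\kappa\|y\|^p .
\]
On any filtered probability space, apply this with $x=\EE_{n-1}f$ and $y=\Delta_nf$, and integrate. The conditional Jensen inequality gives $\EE U(x-y)\geq\EE U(x)$, so
\[
\EE U(\EE_nf)\leq\EE U(\EE_{n-1}f)+2\kappa\|\Delta_nf\|_p^p .
\]
Summing over $n$ we get $\|f\|_p^p\leq2^{p-1}\|\Delta_0f\|_p^p+2\kappa\sum_{n\geq1}\|\Delta_nf\|_p^p$. Thus $X$ has martingale type $p$.

\paragraph{The order of growth in Theorem \ref{fin}:}
Suppose that $X=\ell^1$ satisfies \eqref{type} with constant $T$. Apply \eqref{quant} to $F=\eps_1e_1+\dots+\eps_Ne_N$, where $(e_k)$ is the unit vector basis. This gives
\[
\Big(1-\frac N{\crl{\Ec}}\Big)N^{p-1}\leq4^{2-p}\,T^p,\qquad N\geq1.
\]
In particular $\crl{\Ec}<\infty$. Since $\ell^1$ does not have Haar type $p$, as the same $F$ shows, the two cases of Theorem~\ref{main} exclude each other. If $\crl{\Ec}\geq2$, the choice $N=\lfloor\crl{\Ec}/2\rfloor\geq\crl{\Ec}/4$ gives $T^p\geq\frac18\crl{\Ec}^{p-1}$. If $\crl{\Ec}<2$, the same bound follows from $T\geq1$. So for every filtration with $\crl{\Ec}<\infty$, the best constant in Theorem~\ref{main}(a) lies between $\frac18\crl{\Ec}^{1-1/p}$ and $6\crl{\Ec}^{1-1/p}$.

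\end{document}
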